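\documentclass[11pt]{amsart}

\usepackage{geometry,amssymb}
\newtheorem{lm}{Lemma}[section]
\newtheorem{teo}[lm]{Theorem}
\newtheorem{coro}[lm]{Corollary}
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\newtheorem{defi}[lm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{The selection problem for fractional $\infty$-ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limit as $p$ goes to $\infty$ of the first eigenfunctions of the fractional $p$-Laplacian on an arbitrary bounded convex set $\Omega\subset\R^N$. The limit equation may have infinitely many normalized positive solutions, and Lindgren and Lindqvist expected the largest one to be selected. We give an explicit formula for the limit, in terms of a convex potential defined on the high ridge of $\Omega$. The expectation turns out to be correct for planar convex sets and for convex polytopes. It is false in every dimension $N\ge 3$, where the eigenfunctions may even fail to converge. We also obtain a two-term expansion of the first eigenvalue.
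\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim and results of the paper}
This paper is concerned with the behaviour for large $p$ of the {\it first fractional eigenvalue}
\begin{equation}
\label{lambda}
\lambda^s_{1,p}(\Omega)=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\displaystyle\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy}{\displaystyle\int_\Omega|u|^p\,dx},
\end{equation}
and of its positive eigenfunction $u_p$, normalized by $\max u_p=1$. The order $s$ is equal or converges to a fixed $\alpha\in(0,1)$. We write $\delta$ for the distance from $\R^N\setminus\Omega$ and we rescale $\Omega$ so that $\max\delta=1$. The {\it high ridge} $\cR=\{\delta=1\}$ is then the set of centers of the largest balls contained in $\Omega$.

Problem \eqref{lambda} becomes geometric at both ends of the range of $p$. Brasco, Lindgren and Parini \cite{BLP} proved that on Lipschitz sets it tends to the fractional Cheeger problem as $p$ goes to $1$. At the other end, Lindgren and Lindqvist \cite{LL} proved that the $p$-th root of the eigenvalue tends to $1$, and that subsequences of $u_p$ converge uniformly to positive viscosity solutions of
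\begin{equation}
\label{limiteq}
\max\big\{\mathcal L^+u+\mathcal L^-u,\ \mathcal L^-u+u\big\}=0\quad\mbox{ in }\Omega .
\end{equation}
Here $\mathcal L^+u(x)$ and $\mathcal L^-u(x)$ are the supremum and the infimum over $y\ne x$ of $(u(y)-u(x))/|y-x|^\alpha$. Such solutions are called {\it $\infty$-ground states}.

Equation \eqref{limiteq} does not identify the limit. Indeed, it is shown in \cite{LL} that every nonempty closed set $Z\subset\cR$ produces the $\infty$-ground state
\begin{equation}
\label{UZ}
U_Z(x)=\frac{\delta(x)^\alpha}{\delta(x)^\alpha+\mathrm{dist}(x,Z)^\alpha}.
\end{equation}
Lindgren and Lindqvist expected $u_p$ to converge to the maximal solution $U_\cR$, and left this without proof. To the best of our knowledge the question has remained unanswered. For its local counterpart, which goes back to \cite{JLM}, see also the non-uniqueness example in \cite{HSY}.
\vskip.2cm
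We solve this selection problem for all convex sets, in every dimension and for every $\alpha\in(0,1)$. The answer is encoded in the {\it exterior potential}
\[
W_p(x)=\int_{\R^N\setminus\Omega}\frac{dy}{|x-y|^{N+sp}},\qquad m_p=\min_\Omega W_p .
\]
Our first result is the expansion (Theorem \ref{teo:eigen})
\begin{equation}
\label{expansion}
\lambda^s_{1,p}(\Omega)=2\,m_p\,\big(1+\eps_p+o(\eps_p)\big),\qquad\mbox{ where }\quad \eps_p=\Gamma\Big(\frac1\alpha\Big)\,p^{1-\frac1\alpha}.
\end{equation}
The correction $\eps_p$ is the same for all convex sets. It comes from the interaction between the high ridge and a layer of width $p^{-1/\alpha}$ along $\partial\Omega$, and it is the scale on which the selection takes place. Namely, up to a subsequence the convex functions
\begin{equation}
\label{Vp}
V_p=\frac1{\eps_p}\Big(\frac{W_p}{m_p}-1\Big)
\end{equation}
$\Gamma$-converge to a convex function $V\ge0$, which has minimum $0$ and is infinite outside $\cR$. We prove that along the same subsequence $u_p$ converges uniformly to
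\begin{equation}
\label{formula}
u_V(x)=\sup\ \frac{\delta(x)^\alpha}{\delta(x)^\alpha+|x-x_0|^\alpha}\ \prod_{i=0}^{n-1}\max\left\{\frac{1}{1+|x_i-x_{i+1}|^\alpha},\ \left(\frac{1-V(x_i)}{\sqrt{1+|x_i-x_{i+1}|^2}}\right)^{\alpha}\right\},
\end{equation}
where the supremum runs over all finite chains $x_0,\dots,x_n\in\{V<1\}$ with $V(x_n)=0$ (Theorem \ref{teo:main}). The maximum set of $u_V$ is $\{V=0\}$. Thus the maximal solution is selected if and only if $V$ vanishes on the whole ridge.

Since $W_p$ is an explicit integral, this criterion can be checked in practice. We obtain the following picture.
\begin{itemize}
\item If $\Omega$ is a planar convex set, or a convex polytope in any dimension, then $u_p$ converges to $U_\cR$ (Theorem \ref{teo:yes}).
\item In every dimension $N\ge3$ this is false. For example, consider the convex set
\begin{equation}
\label{quartic}
\Big\{(x',y,z)\in\R^{N-2}\times\R\times\R\,:\,|x'|<2,\ \ |z|+\frac{y^4}{(5-|x'|^2/4)^3}<1\Big\},
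\end{equation}
whose ridge is a ball of dimension $N-2$. The limit is $U_\cR$ for $\alpha>1/2$ and $U_{\{0\}}$ for $\alpha<1/2$. For $\alpha=1/2$ it is none of the functions \eqref{UZ} (Theorem \ref{teo:no}).
\item For every $N\ge3$ and $\alpha\in(0,1)$ there is a convex set on which $u_p$ has no limit as $p$ goes to $\infty$ (Theorem \ref{teo:osc}).
\end{itemize}

Let us describe the mechanism. A point $x\in\cR$ interacts with the boundary layer near the points where $B_1(x)$ touches $\partial\Omega$. If $u_p$ is higher somewhere else on the ridge, then this layer may be lifted, which makes the interaction cheaper. The saving is at most $\eps_p$ in relative terms, and it has to pay for the excess $V(x)\,\eps_p$ of the exterior potential. This balance gives the second entry of the maximum in \eqref{formula}.

Our barriers and the touching argument are adapted from \cite{LL}; see also \cite{CLM} for the operator $\mathcal L^++\mathcal L^-$. The discrete Picone inequality can be found in \cite{BF}. That a lower order term can select one among many solutions of a limit eigenvalue problem is familiar from the vanishing viscosity limit for Hamilton--Jacobi equations, see \cite{AIPS}.

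\subsection{Open problems}
Our results are confined to convex sets and to $\alpha<1$. Convexity makes the boundary layer universal and the set $\{V=0\}$ connected. Without it, a further term in \eqref{expansion} may be needed to compare different components of the ridge. For $\alpha=1$ the layer is no longer a lower order effect and the method breaks down. Finally, we only deal with large $p$: the questions on fractional Cheeger sets raised in \cite{BLP} are not addressed here.

\subsection{Plan of the paper}
Section \ref{sec:first} fixes the setting and contains two pointwise estimates for the eigenfunctions. In Section \ref{sec:potential} we study the exterior potential and the boundary layer. The two main estimates and the expansion \eqref{expansion} are proved in Section \ref{sec:eigen}, and formula \eqref{formula} in Section \ref{sec:selection}. Section \ref{sec:examples} treats the examples. Two elementary inequalities are postponed to an appendix.

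\section{The first eigenfunctions for large $p$}
\label{sec:first}

From now on $\Omega\subset\R^N$ is open, bounded and convex, with $\max\delta=1$. Then $\delta$ is concave on $\overline\Omega$, and $\cR$ is compact and convex. We fix $\alpha\in(0,1)$ and allow $s$ to depend on $p$, with
\[
|s-\alpha|\le \frac Np .
\]
This covers both the choice $s=\alpha$ of \cite{BLP} and the choice $s=\alpha-N/p$ of \cite{LL}. The exponent $p$ is always large, and in particular $N<sp\le p-2$. The positive constants $c$ and $C$ never depend on $p$. We set
\[
\lambda_p=\lambda^s_{1,p}(\Omega),\qquad K(x,y)=|x-y|^{-N-sp},\qquad J(t)=|t|^{p-2}\,t,
\]
and we denote by $[u]_{s,p}^p$ the numerator in \eqref{lambda}.

We will use the following known facts, for which we refer to \cite{LL}, \cite{FP} and \cite[Proposition 2.9 and Section 3]{BLP}. The first eigenfunction $u_p$ is unique up to a factor. It is positive in $\Omega$, vanishes outside and belongs to $C^{0,s-N/p}(\R^N)$. It satisfies
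\begin{equation}
\label{weak}
\iint J\big(u_p(x)-u_p(y)\big)\,\big(\varphi(x)-\varphi(y)\big)\,K(x,y)\,dx\,dy=\lambda_p\int_\Omega u_p^{p-1}\varphi\,dx,
\end{equation}
for every bounded $\varphi$ with compact support in $\Omega$ and $[\varphi]_{s,p}<\infty$. We also need the interpolation inequality of \cite[Proposition 4.2]{BLP},
\begin{equation}
\label{interp}
[v]_{s,1}\le \frac{C_N}{s\,(1-s)}\,\|\nabla v\|_{L^1}^s\,\|v\|_{L^1}^{1-s}.
\end{equation}

\begin{lm}
\label{lm:compact}
Every sequence $p\to\infty$ has a subsequence along which $u_p$ converges uniformly.
\end{lm}
\begin{proof}
For a fixed $\psi\in C^\infty_0(\Omega)$ we have $[\psi]^p_{s,p}\le C^{p-1}[\psi]_{s,1}$. Thus $\lambda_p^{1/p}$ and $[u_p]_{s,p}$ are bounded. By Jensen's inequality, the mean oscillation of $u_p$ on a ball of radius $r\le1$ is at most $C\,r^{s-N/p}\,[u_p]_{s,p}\le C\,r^{\alpha/2}$. Campanato's criterion gives a uniform bound in $C^{0,\alpha/2}$.
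\end{proof}

For $z\in\Omega$ we introduce the radius and the modulus
\[
r_z=\frac{\delta(z)}p,\qquad \omega_z(t)=\min\{t^s,\ r_z^{s-1}\,t\}.
\]

\begin{lm}[Touching]
\label{lm:touch}
Let $z\in\Omega$ and $q>0$.
\begin{enumerate}
\item[(i)] If $u_p(y)\le u_p(z)+q\,\omega_z(|y-z|)$ for every $y\in\R^N$, then
\[
\int_{|y-z|>r_z}\big(u_p(z)-u_p(y)\big)_+^{p-1}K(z,y)\,dy\le\frac{\lambda_p}2\,u_p(z)^{p-1}+C\,p\,q^{p-1}\,\delta(z)^{-s}.
\]
\item[(ii)] If $u_p(y)\ge u_p(z)-q\,\omega_z(|y-z|)$ for every $y\in\R^N$, then
\[
\int_{|y-z|>r_z}\big(u_p(y)-u_p(z)\big)_+^{p-1}K(z,y)\,dy\le C\,p\,q^{p-1}\,\delta(z)^{-s}.
\]
\end{enumerate}
Here $C$ depends only on $N$ and $\alpha$.
\end{lm}
\begin{proof}
We prove (i). Set $r=r_z$, take $L>q\,r^{s-1}$ and $\eta>0$, and define
\[
w=u_p(z)-\eta+L\,|\cdot-z|\quad\mbox{ in }B_r(z),\qquad w=u_p\quad\mbox{ elsewhere}.
\]
The function $\varphi=(u_p-w)_+$ is positive at $z$ and vanishes at distance larger than $\eta/(L-q\,r^{s-1})$ from $z$. For small $\eta$ it is admissible in \eqref{weak}. Since $J$ is increasing and $\varphi$ is a nondecreasing function of $u_p-w$, replacing $u_p$ by $w$ does not increase the left-hand side of \eqref{weak}. Hence
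\[
2\int\varphi(x)\left(\int J\big(w(x)-w(y)\big)\,K(x,y)\,dy\right)dx\le\lambda_p\int u_p^{p-1}\varphi\,dx .
\]
The integrals converge absolutely, because $w$ is bounded, $w$ is Lipschitz in $B_r(z)$ and $p-1>sp$. We divide by $2\int\varphi$, then let $\eta\to0$ and $L\to q\,r^{s-1}$. By dominated convergence,
\[
\int_{|y-z|>r}J\big(u_p(z)-u_p(y)\big)\,K(z,y)\,dy\le\frac{\lambda_p}2\,u_p(z)^{p-1}+(q\,r^{s-1})^{p-1}\int_{|h|<r}|h|^{p-1-N-sp}\,dh .
\]
The last term is at most $C\,q^{p-1}r^{-s}$. The negative part of the integrand on the left is at most $q^{p-1}|y-z|^{-N-s}$, so its integral obeys the same bound. As $r^{-s}\le p\,\delta(z)^{-s}$, we get (i).

For (ii) we repeat the argument with $-u_p$. The term containing $\lambda_p$ is now negative and can be dropped.
\end{proof}

Our barriers are the functions
\[
U_\xi=\frac{\delta^\alpha}{\delta^\alpha+|\cdot-\xi|^\alpha}\qquad\mbox{ and }\qquad U_{\xi,p}=\frac{\delta^s}{\delta^s+(|\cdot-\xi|+1/p)^s},\qquad \xi\in\Omega .
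\]
Both denominators are at least $\delta(\xi)$. Thus $U_{\xi,p}\to U_\xi$ uniformly on $\R^N$, and also uniformly with respect to $\xi\in\cR$. The point of the next estimate is that it is still accurate where $\delta^s$ is of order $1/p$.

\begin{lm}[Lower barrier]
\label{lm:barrier}
Suppose that $u_p\to u$ uniformly along a sequence. Let $\xi\in\Omega$ and $0<b<u(\xi)$. Then for large $p$
\begin{equation}
\label{lowerp}
u_p\ge b\,U_{\xi,p}-p^{-2}\qquad\mbox{ in }\R^N .
\end{equation}
In particular $u$ is positive in $\Omega$, and
\begin{equation}
\label{lower}
u\ge u(\xi)\,U_\xi\qquad\mbox{ for every }\xi\in\Omega .
\end{equation}
\end{lm}
\begin{proof}
Choose $b'\in(b,u(\xi))$ and $\varrho>0$ such that $u_p\ge b'$ in $B_{2\varrho}(\xi)$ for large $p$. Then choose $\tau\in(0,\varrho)$ such that $b'':=b'/(1+\tau/\varrho)>b$.

Suppose that \eqref{lowerp} fails and let $z\in\Omega$ minimize $u_p-b\,U_{\xi,p}$. Then $|z-\xi|\ge2\varrho$ and $U_{\xi,p}(z)>p^{-2}$, so that $\delta(z)^s\ge c\,p^{-2}$. Write $A=\delta(z)^s$ and $B=(|z-\xi|+1/p)^s$. By Lemma \ref{lm:cone}, we can apply Lemma \ref{lm:touch} (ii) with $q=b/(A+B)$. On the other hand, for $y\in B_\tau(\xi)$ we have $|y-z|\ge\varrho>r_z$ and
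\[
u_p(y)-u_p(z)\ge b'-\frac{b\,A}{A+B}\ge\frac{b'\,B}{A+B}\ge\frac{b''}{A+B}\,|y-z|^s .
\]
We obtain $c\,(b'')^{p-1}\le C\,p^3\,b^{p-1}$, which is false for large $p$.

Inequality \eqref{lower} follows in the limit. Taking for $\xi$ a maximum point of $u$ shows that $u>0$ in $\Omega$.
\end{proof}

\section{The exterior potential of a convex set}
\label{sec:potential}

For $x\in\Omega$ and $\theta\in\mathbb S^{N-1}$, let $r(x,\theta)$ be the distance from $x$ to $\partial\Omega$ in the direction $\theta$. In polar coordinates,
\begin{equation}
\label{polar}
W_p(x)=\frac1{sp}\int_{\mathbb S^{N-1}}r(x,\theta)^{-sp}\,d\theta .
\end{equation}
Since $r(\cdot,\theta)$ is concave, $W_p$ is convex. Moreover,
\begin{equation}
\label{Wbounds}
c\,p^{-N}\,\delta(x)^{-sp}\le W_p(x)\le C\,\delta(x)^{-sp}.
\end{equation}
For the lower bound, observe that $\R^N\setminus\Omega$ contains a half-space at distance $\delta(x)$ from $x$. Hence it contains a ball of radius $\delta(x)/p$ lying within distance $(1+2/p)\,\delta(x)$ from $x$. In particular $c\,p^{-N}\le m_p\le C$, so any quantity which is exponentially small in $p$ is $o(\eps_p\,m_p)$.

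We extend the functions $V_p$ of \eqref{Vp} by $+\infty$ outside $\Omega$. Recall that $V_p$ is said to $\Gamma$-converge to $V$ if $\liminf V_p(x_p)\ge V(x)$ whenever $x_p\to x$, and for every $x$ there is a {\it recovery sequence} $x_p\to x$ with $V_p(x_p)\to V(x)$.

\begin{defi}
A {\it ridge potential} of $\Omega$ is a $\Gamma$-limit of $V_p$ along a sequence $p\to\infty$.
\end{defi}

Every sequence has a $\Gamma$-convergent subsequence, see \cite[Theorem 8.5]{DM}. A ridge potential $V$ is nonnegative, convex and lower semicontinuous. By \eqref{Wbounds} it is infinite outside $\cR$. It vanishes at every cluster point of the minimizers of $W_p$. Therefore $\{V=0\}$ is a nonempty compact convex subset of $\cR$.
\vskip.2cm
For $x\in\cR$ we define the {\it contact set} $\cC(x)=\partial\Omega\cap\partial B_1(x)$.

\begin{lm}
\label{lm:contact}
Let $x,\xi\in\cR$ and $y\in\cC(x)$. Then $|y-\xi|^2\ge1+|x-\xi|^2$. Equality holds if $x$ is interior to a segment which is contained in $\cR$ and has $\xi$ as an endpoint.
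\end{lm}
\begin{proof}
The supporting hyperplane of $\Omega$ at $y$ has unit normal $\nu=y-x$. From $B_1(\xi)\subset\Omega$ we get $\nu\cdot(\xi-x)\le0$. In the second case the same inequality for the other endpoint gives $\nu\cdot(\xi-x)=0$. It remains to expand $|\nu-(\xi-x)|^2$.
\end{proof}

The next lemma is the origin of the scale $\eps_p$.

\begin{lm}[Boundary layer]
\label{lm:layer}
Let $x_p\to x\in\cR$, let $0<d<1$ and $a>0$, and let $\cN$ be a neighborhood of $\cC(x)$. Given measurable functions $h_p:\Omega\to[0,\infty)$, set
\[
I_p=\frac1{\eps_p\,W_p(x_p)}\int_{\Omega\setminus B_d(x_p)}\big(1-h_p(y)\big)_+^{p-1}K(x_p,y)\,dy .
\]
\begin{enumerate}
\item[(i)] If $h_p\le a\,\delta^s+p^{-3/2}$ in $\cN\cap\Omega$, then $\liminf I_p\ge a^{-1/\alpha}$.
\item[(ii)] If $h_p\ge a\,\delta^s-p^{-3/2}$ in $\cN\cap\Omega$, and $h_p\ge U_x-o(1)$ uniformly in $\Omega$, then $\limsup I_p\le a^{-1/\alpha}$.
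\end{enumerate}
\end{lm}
\begin{proof}
We write the points of $\Omega$ as $y=x_p+(r-t)\,\theta$, with $r=r(x_p,\theta)$ and $0<t\le r$. We have $r\ge\delta(x_p)\to1$ and, by concavity of $\delta$,
\begin{equation}
\label{deltat}
\frac{\delta(x_p)}r\,t\le\delta(y)\le t .
\end{equation}
Fix a small $\eta>0$ and define
\[
\Theta_p=\{\theta\,:\,r\le1+\eta\},\qquad A_p=\{y\,:\,\theta\in\Theta_p,\ t<\eta\}.
\]
By compactness, $A_p\subset\cN\setminus B_d(x_p)$ if $\eta$ is small and $p$ is large. The directions outside $\Theta_p$ give an exponentially small contribution to \eqref{polar}, thus
\begin{equation}
\label{Theta}
\int_{\Theta_p}r^{-sp}\,d\theta=\big(1+o(1)\big)\,\alpha\,p\,W_p(x_p).
\end{equation}
We also note that for every $b>0$
\begin{equation}
\label{gamma}
\alpha\,p\int_0^\infty e^{-p\,b\,t^s}\,dt=\alpha\,p\,\Gamma\Big(1+\frac1s\Big)(p\,b)^{-1/s}=\big(b^{-1/\alpha}+o(1)\big)\,\eps_p .
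\end{equation}

In case (i), the integral over $A_p$ is at least
\[
\frac1{1+\eta}\int_{\Theta_p}r^{-sp}\,d\theta\ \int_0^\eta\big(1-a\,t^s-p^{-3/2}\big)_+^{p-1}\,dt .
\]
We rescale $t$ by $p^{-1/s}$ and use Fatou's Lemma, together with \eqref{Theta} and \eqref{gamma}. This gives $\liminf I_p\ge a^{-1/\alpha}/(1+\eta)$, and we let $\eta\to0$.

In case (ii), we first dispose of the complement of $A_p$. By \eqref{deltat}, there is an open neighborhood $\cN'$ of $\cC(x)$ such that $\cN'\cap\Omega\subset A_p$ for large $p$. Uniformly for $y\in\Omega\setminus B_d(x_p)$ we have
\[
\frac{(1-h_p(y))_+}{|x_p-y|^s}\le\frac1{\delta(y)^\alpha+|y-x|^\alpha}+o(1).
\]
Since $\delta(y)+|y-x|\ge1$ and $\alpha<1$, the last denominator is larger than $1$ on $\overline\Omega$, except at $x$ and on $\cC(x)$. Hence the integral over $\Omega\setminus(B_d(x_p)\cup\cN')$ is exponentially small.

On $A_p$ we have, for large $p$,
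\[
\delta(y)^s\ge \frac{t^s}{1+2\eta},\qquad (r-t)^{-1-sp}\le(1+\eta)\,r^{-sp}\,e^{2pt},\qquad t\le\eta^{1-s}\,t^s.
\]
The integral over $A_p$ is therefore at most
\[
(1+\eta)\,e^{1/\sqrt p}\int_{\Theta_p}r^{-sp}\,d\theta\ \int_0^\eta\exp\Big(-\frac{(p-1)\,a}{1+2\eta}\,t^s+2\,p\,\eta^{1-s}\,t^s\Big)\,dt .
\]
By \eqref{Theta} and \eqref{gamma},
\[
\limsup I_p\le(1+\eta)\Big(\frac a{1+2\eta}-2\,\eta^{1-\alpha}\Big)^{-1/\alpha},
\]
and again we let $\eta\to0$.
\end{proof}

\section{The first eigenvalues and the exterior potential}
\label{sec:eigen}

We now prove two estimates for $\lambda_p$, in which the coefficient of $\eps_p$ depends on the limit of the eigenfunctions or on a comparison function. In both propositions we work along a sequence $p\to\infty$ such that $u_p\to u$ uniformly.

\begin{prop}[Upper estimate]
\label{prop:upper}
Let $x_p\to x\in\cR$, let $\xi\in\Omega$ and set $\ell=\max_{y\in\cC(x)}|y-\xi|$. Then
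\[
\lambda_p\le2\,W_p(x_p)\,\Big(1+\big(A+o(1)\big)\,\eps_p\Big),\qquad\mbox{ where }\quad A=\ell\,\Big(\frac{u(x)}{u(\xi)}\Big)^{1/\alpha}.
\]
\end{prop}
\begin{proof}
We define
\[
v(z)=\Big(1-\frac12\,|z-x_p|^s-2\,|z-x_p|\Big)_+ .
\]
This function vanishes outside $B_{1/2}(x_p)$, and $\int v^p\ge c\,p^{-N/s}$. Fix $d\in(0,1/4)$ such that $2\,d^{1-s}\le1/4$ for large $p$. Then $|v(y)-v(z)|\le\frac34\,|y-z|^s$ whenever $|y-z|\le d$. Since $v$ is bounded in $W^{1,1}(\R^N)$, inequality \eqref{interp} gives
\[
\iint_{|y-z|\le d}|v(y)-v(z)|^p\,K(y,z)\,dy\,dz\le\Big(\frac34\Big)^{p-1}[v]_{s,1}\le C\,\Big(\frac34\Big)^p .
\]
We test \eqref{weak} with $v^p/u_p^{p-1}$, which is admissible because $u_p$ is bounded away from zero near the support of $v$. We use Picone's inequality (Lemma \ref{lm:picone}) only for the pairs with $|y-z|\le d$. This yields
\begin{equation}
\label{picone}
\lambda_p\int v^p\,dz\le C\,\Big(\frac34\Big)^p+2\int v^p\,G_p\,dz,
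\end{equation}
where
\[
G_p(z)=W_p(z)+\int_{\Omega\setminus B_d(z)}\Big(1-\frac{u_p(y)}{u_p(z)}\Big)_+^{p-1}K(z,y)\,dy .
\]
We fix $\eta>0$ and estimate the last integral in \eqref{picone} in three steps.
\vskip.2cm\noindent
{\it Points close to $x_p$}. We claim that for all small $\tau>0$ and all large $p$,
\begin{equation}
\label{near}
G_p(z)\le W_p(z)\,\big(1+(A+\eta)\,\eps_p\big)\qquad\mbox{ for }z\in B_\tau(x_p).
\end{equation}
Otherwise the inequality fails along a subsequence, at points $z_p\to x$. Set $h_p=u_p/u_p(z_p)$. By \eqref{lower} we have $h_p\ge U_x-o(1)$. By \eqref{lowerp}, for every $a<u(\xi)/(u(x)\,\ell^\alpha)=A^{-\alpha}$ and all large $p$ we have $h_p\ge a\,\delta^s-p^{-3/2}$ in a fixed neighborhood of $\cC(x)$. Lemma \ref{lm:layer} (ii) then gives a contradiction.
\vskip.2cm\noindent
{\it The average of $W_p$}. For $y\notin\Omega$ and $|h|\le1/4$, Taylor's formula gives
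\[
K(x_p+h,y)+K(x_p-h,y)\le2\,K(x_p,y)\,\big(1+C\,p^2\,|h|^2\,e^{Cp|h|}\big).
\]
We fix $\tau$ so small that, in addition, $C\,|h|\le|h|^s/4$ for $|h|\le\tau$. The function $h\mapsto v(x_p+h)^p$ is even and bounded by $e^{-p|h|^s/2}$. Hence
\begin{equation}
\label{average}
\begin{split}
\int_{B_\tau(x_p)}v^p\,W_p\,dz&\le W_p(x_p)\left(\int v^p\,dz+C\,p^2\int|h|^2\,e^{-p|h|^s/4}\,dh\right)\\
&\le W_p(x_p)\,\big(1+C\,p^{2-2/s}\big)\int v^p\,dz .
\end{split}
\end{equation}
Note that $p^{2-2/s}\le C\,\eps_p^2=o(\eps_p)$.
\vskip.2cm\noindent
{\it The remaining points}. Let $t=|z-x_p|\in[\tau,1/2]$. By \eqref{lower} and the inequality $\delta(y)^\alpha+|y-z|^\alpha\ge\delta(z)^\alpha$, we have
\[
\Big(1-\frac{u_p(y)}{u_p(z)}\Big)_+\le\frac{|y-z|^\alpha}{\delta(z)^\alpha}+o(1),
\]
uniformly in $z$ and in $y\in\Omega$. Thus $G_p(z)\le C\,(\delta(z)^{-\alpha}+o(1))^p$. Moreover $v(z)\le1-2t$ and $\delta(z)\ge1-t-o(1)$. As $(1-2t)/(1-t)^\alpha\le1-\tau$, the product $v(z)^p\,G_p(z)$ is exponentially small, uniformly in $z$.
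\vskip.2cm\noindent
We insert this information, \eqref{near} and \eqref{average} into \eqref{picone}, and divide by $\int v^p$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\begin{prop}[Lower estimate]
\label{prop:lower}
Let $D\subset\cR$ be nonempty, let $g:D\to(0,1]$ and set $\Psi=\sup_{\xi\in D}g(\xi)\,U_\xi$. After passing to a subsequence, there are points $z_p\to z\in\cR$ such that
\begin{equation}
\label{compare}
u\le\frac{u(z)}{\Psi(z)}\,\Psi\qquad\mbox{ in }\Omega,
\end{equation}
and
\[
\lambda_p\ge2\,W_p(z_p)\left(1+\left[\Big(\frac{\Psi(z)}M\Big)^{1/\alpha}-o(1)\right]\eps_p\right),\qquad\mbox{ where }\quad M=\sup_{\xi\in D}\frac{g(\xi)}{(1+|z-\xi|^2)^{\alpha/2}} .
\]
\end{prop}
\begin{proof}
Let $\Psi_p=\sup_{\xi\in D}g(\xi)\,U_{\xi,p}$ and $\beta=1-p^{-1/2}$. The functions $\Psi_p$ are continuous, converge uniformly to $\Psi$ and satisfy $\Psi_p\ge c\,\delta^s$. For large $p$ we have $s\,\beta<s-N/p$. By the H\"older continuity of $u_p$, the ratio $u_p/\Psi_p^\beta$ then tends to $0$ at $\partial\Omega$. Let $z_p\in\Omega$ be a maximum point of this ratio. Lemma \ref{lm:cone} and Bernoulli's inequality give
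\begin{equation}
\label{ratio}
h_p(y):=\frac{u_p(y)}{u_p(z_p)}\le\Big(\frac{\Psi_p(y)}{\Psi_p(z_p)}\Big)^\beta\le1+\beta\,\frac{\omega_{z_p}(|y-z_p|)}{\delta(z_p)^s},\qquad y\in\R^N .
\end{equation}
We apply Lemma \ref{lm:touch} (i) with $q=\beta\,u_p(z_p)/\delta(z_p)^s$ and divide by $u_p(z_p)^{p-1}$. We get
\begin{equation}
\label{atzp}
W_p(z_p)+\int_{\Omega\setminus B_{1/2}(z_p)}(1-h_p)_+^{p-1}K(z_p,y)\,dy\le\frac{\lambda_p}2+C\,p\,\beta^{p-1}\,\delta(z_p)^{-sp}.
\end{equation}
Since $\beta^{p-1}\le C\,e^{-\sqrt p}$, the last term is $o(\eps_p)\,W_p(z_p)$ by \eqref{Wbounds}. Proposition \ref{prop:upper}, with $x_p=x=\xi$, shows that $\lambda_p$ is bounded. Thus $W_p(z_p)$ is bounded, and \eqref{Wbounds} forces $\delta(z_p)\to1$. Up to a subsequence, $z_p\to z\in\cR$. The first inequality in \eqref{ratio} gives \eqref{compare} in the limit.

Now take $a>a'>M/\Psi(z)$. We have $\Psi_p(y)\le\delta(y)^s\,\sup_{\xi\in D}g(\xi)\,|y-\xi|^{-s}$. By Lemma \ref{lm:contact}, there is a neighborhood of $\cC(z)$ in which $\Psi_p/\Psi_p(z_p)\le a'\,\delta^s$ for large $p$. Distinguishing the cases $X\ge p^{-2}$ and $X<p^{-2}$, we see that
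\[
X^\beta\le p^{2/\sqrt p}\,X+p^{-3/2}\qquad\mbox{ for every }X\ge0 .
\]
By \eqref{ratio}, it follows that $h_p\le a\,\delta^s+p^{-3/2}$ in that neighborhood for large $p$. We use Lemma \ref{lm:layer} (i) in \eqref{atzp} and let $a$ decrease to $M/\Psi(z)$.
\end{proof}

\begin{teo}[Expansion of the minima]
\label{teo:eigen}
As $p$ goes to $\infty$, we have $\lambda_p=2\,m_p\,\big(1+\eps_p+o(\eps_p)\big)$.
\end{teo}
\begin{proof}
It is enough to show that every sequence has a subsequence along which the expansion holds. By Lemma \ref{lm:compact} and \eqref{Wbounds}, we may suppose that $u_p$ converges uniformly and that minimizers $x_p$ of $W_p$ converge to some $x\in\cR$. Proposition \ref{prop:upper} with $\xi=x$ gives the upper bound. Proposition \ref{prop:lower} with $D=\cR$ and $g=1$ gives the lower bound, since then $\Psi(z)=M=1$ and $W_p(z_p)\ge m_p$.
\end{proof}

\section{The selection principle}
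\label{sec:selection}

We first rewrite \eqref{formula} in a more convenient form.

\begin{defi}
Let $V$ be a ridge potential, and set $D=\{V<1\}$ and $Z=\{V=0\}$. For $x,\xi\in D$ we define
\[
T(x,\xi)=\max\left\{\frac1{1+|x-\xi|^\alpha},\ \left(\frac{1-V(x)}{\sqrt{1+|x-\xi|^2}}\right)^\alpha\right\},
\]
and
\[
w(x)=\sup\left\{\prod_{i=0}^{n-1}T(x_i,x_{i+1})\,:\,n\ge0,\ x_0=x,\ x_i\in D,\ x_n\in Z\right\}.
\]
Finally, we set $u_V=\sup_{\xi\in D}w(\xi)\,U_\xi$.
\end{defi}

It follows from the definition that $0<c\le w\le1$ on $D$, that $w=1$ on $Z$, and that
\begin{equation}
\label{bellman}
w(x)\ge T(x,\xi)\,w(\xi)\qquad\mbox{ for all }x,\xi\in D .
\end{equation}
The main result of the paper is the following.

\begin{teo}[Convergence of the eigenfunctions]
\label{teo:main}
Let $\alpha\in(0,1)$ and let $\Omega\subset\R^N$ be an open bounded convex set with $\max\delta=1$. If $V_p$ $\Gamma$-converges to $V$ along a sequence $p\to\infty$, then $u_p$ converges uniformly to $u_V$ along the same sequence. Moreover, $\{u_V=1\}=\{V=0\}$.
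\end{teo}
\begin{proof}
By Lemma \ref{lm:compact}, we may suppose that $u_p\to u$ uniformly, and we have to show that $u=u_V$.
\vskip.2cm\noindent
{\it Lower bound}. We claim that
\begin{equation}
\label{super}
u(x)\ge T(x,\xi)\,u(\xi)\qquad\mbox{ for all }x,\xi\in D .
\end{equation}
For the first entry of $T$ this is \eqref{lower}, since $\delta(x)=1$. For the second entry we may assume $x\ne\xi$. Let $x_\tau=(1-\tau)\,x+\tau\,\xi$ with $0<\tau<1$. By Lemma \ref{lm:contact}, all points of $\cC(x_\tau)$ are at distance $\sqrt{1+|x_\tau-\xi|^2}$ from $\xi$. We apply Proposition \ref{prop:upper} to a recovery sequence for $x_\tau$ and compare with Theorem \ref{teo:eigen}. This gives
\[
1\le V(x_\tau)+\sqrt{1+|x_\tau-\xi|^2}\,\Big(\frac{u(x_\tau)}{u(\xi)}\Big)^{1/\alpha}.
\]
By convexity, $V(x_\tau)\le(1-\tau)\,V(x)+\tau\,V(\xi)$. Letting $\tau\to0$ proves \eqref{super}.

For $x,\xi\in Z$, inequality \eqref{super} implies
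\[
|\log u(x)-\log u(\xi)|\le\frac\alpha2\,|x-\xi|^2 .
\]
As $Z$ is convex, $u$ is equal to a constant $c_0>0$ on $Z$. By iterating \eqref{super} along chains we get $u\ge c_0\,w$ on $D$. Then \eqref{lower} gives $u\ge c_0\,u_V$.
\vskip.2cm\noindent
{\it Upper bound}. Let $0<\gamma<1$. We apply Proposition \ref{prop:lower} with $g=w^\gamma$. By Theorem \ref{teo:eigen} and the definition of $\Gamma$-convergence, the resulting point $z$ satisfies
\[
V(z)+\Big(\frac{\Psi(z)}M\Big)^{1/\alpha}\le1 .
\]
Since $\Psi(z)>0$, we have $z\in D$. Then \eqref{bellman} gives, for every $\xi\in D$,
\[
\Psi(z)\ge w(z)^\gamma\ge\big(1-V(z)\big)^{\alpha\gamma}\,\frac{w(\xi)^\gamma}{(1+|z-\xi|^2)^{\alpha/2}} .
\]
Thus $\Psi(z)\ge(1-V(z))^{\alpha\gamma}\,M$, and we arrive at $(1-V(z))^\gamma\le1-V(z)$. Because $\gamma<1$ and $0\le V(z)<1$, this forces $V(z)=0$. Hence $\Psi(z)=1$ and $u(z)=c_0$, so that \eqref{compare} reads
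\[
u\le c_0\,\sup_{\xi\in D}w(\xi)^\gamma\,U_\xi .
\]
Letting $\gamma\to1$ we get $u\le c_0\,u_V$. Therefore $u=c_0\,u_V$. Both $u$ and $u_V$ have maximum $1$, so $c_0=1$.
\vskip.2cm\noindent
{\it The maximum set}. Clearly $u_V=1$ on $Z$. Conversely, if $u_V(x)=1$, then there are $\xi_j\in D$ with $\xi_j\to x$ and $w(\xi_j)\to1$. Suppose that $V(x)>0$. By lower semicontinuity, $V\ge\kappa$ in $B_{2r}(x)$ for some $\kappa\in(0,1)$ and $r>0$. A chain which starts in $B_r(x)$ and ends in $Z$ has to leave $B_{2r}(x)$. Consider its steps up to the first exit. If in one of them $T$ is given by its second entry, the product is at most $(1-\kappa)^\alpha$. Otherwise the product is at most $1/(1+r^\alpha)$, by subadditivity of $t\mapsto t^\alpha$. This contradicts $w(\xi_j)\to1$.
\end{proof}

\begin{coro}
\label{coro:criterion}
The eigenfunctions $u_p$ converge to the maximal solution $U_\cR$ as $p$ goes to $\infty$ if and only if every ridge potential vanishes identically on $\cR$.
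\end{coro}
\begin{proof}
If $V=0$ on $\cR$, then $u_V=U_\cR$ by definition. If $u_V=U_\cR$, then $\{V=0\}=\{u_V=1\}=\cR$. Since every sequence has a subsequence along which $V_p$ $\Gamma$-converges, the claim follows from Theorem \ref{teo:main}.
\end{proof}

\begin{oss}
The maximum set of any limit of $u_p$ is convex. Thus a function $U_Z$ as in \eqref{UZ} can be a limit of eigenfunctions on a convex set only when $Z$ is convex.
\end{oss}

\section{Maximal and non-maximal limits}
\label{sec:examples}

We begin with the cases in which the expectation of \cite{LL} is correct.

\begin{teo}
\label{teo:yes}
If $N\le2$, or if $\Omega$ is a convex polytope, then $u_p$ converges uniformly to $U_\cR$ as $p$ goes to $\infty$.
\end{teo}
\begin{proof}
We use Corollary \ref{coro:criterion}. If $\cR$ is a point there is nothing to prove. Otherwise let $L$ be the linear space parallel to the affine hull of $\cR$. By lower semicontinuity, it suffices to show that $V(x)=0$ for $x$ in the relative interior of $\cR$. By the proof of Lemma \ref{lm:contact}, we have $\cC(x)\subset x+L^\perp$.

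We claim that there are an open convex set $Q\supset\Omega$ and $\eta>0$ such that
\begin{equation}
\label{cylinder}
Q+L=Q\qquad\mbox{ and }\qquad Q\cap B_{1+\eta}(x)=\Omega\cap B_{1+\eta}(x).
\end{equation}
For a polytope, $Q$ is the intersection of those defining half-spaces whose boundary is at distance $1$ from $x$. For $N=2$, the ridge is a segment with unit normal $\nu$. Both points $x\pm\nu$ belong to $\cC(x)$, since otherwise we could increase $\delta$ by moving $x$ away from the only contact point. We take for $Q$ the strip between the two tangent lines. Then \eqref{cylinder} holds because $\cR+B_1(0)\subset\Omega\subset Q$.

Let $\delta^Q$ and $W_p^Q$ be the distance function and the exterior potential of $Q$. They are invariant under translations in $L$ and satisfy \eqref{Wbounds}. The concave function $\delta^Q$ coincides with $\delta$ near $x$, so $x$ is its only maximum point in $x+L^\perp$. By \eqref{Wbounds}, for large $p$ the function $W_p^Q$ attains its minimum over $Q$ at points $x_p\to x$. Using \eqref{cylinder} and $W^Q_p\le W_p$, we obtain
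\[
W_p(x_p)\le W_p^Q(x_p)+C\,(1+\eta/2)^{-sp}\le m_p+C\,(1+\eta/2)^{-sp}.
\]
Hence $V_p(x_p)\to0$.
\end{proof}

For $N\ge3$, the shape of $\partial\Omega$ at the contact points can vary along the ridge. We write $x=(x',y,z)\in\R^{N-2}\times\R\times\R$. Let $k>2$ and let $\phi:[0,\infty)\to[0,\infty)$ be a convex function with $\phi(0)=0$ and $0<\phi(t)\le t^k$ for $t>0$. We set
\[
a(x')=5-\frac{|x'|^2}4,\qquad h(x',y)=a(x')\,\phi\Big(\frac{|y|}{a(x')}\Big),\qquad \Omega_\phi=\big\{|x'|<2,\ \ |z|+h(x',y)<1\big\}.
\]
The function $(b,y)\mapsto b\,\phi(|y|/b)$ is convex and nonincreasing in $b$, while $a$ is concave. Thus $\Omega_\phi$ is convex, and it is clearly open and bounded. For $|x'|<2$ we have $4<a\le5$, so that
\begin{equation}
\label{hbound}
0<h(x',y)\le\frac{y^2}4\qquad\mbox{ for }0<|y|\le4 .
\end{equation}
It follows that $\max\delta=1$ and $\cR=\{(x',0,0):|x'|\le1\}$.

We compare $W_p$ with the value of the exterior potential of the slab $S=\{|z|<1\}$ on its middle plane,
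\begin{equation}
\label{slab}
\sigma_p=\frac2{sp}\int_{\R^{N-1}}(1+|\zeta|^2)^{-\frac{N+sp}2}\,d\zeta=\frac{2+o(1)}{\alpha p}\,\Big(\frac{2\pi}{\alpha p}\Big)^{\frac{N-1}2}.
\end{equation}

\begin{lm}
\label{lm:laplace}
Let $\Omega=\Omega_\phi$ and $\varrho_p=p^{-1/2}\log p$. Along any sequence $p\to\infty$ the following holds.
\begin{enumerate}
\item[(i)] If $p\,\phi(\varrho_p)=o(\eps_p)$, then $V_p$ $\Gamma$-converges to the function equal to $0$ on $\cR$ and to $+\infty$ elsewhere.
\item[(ii)] If $p^{k/2}\,\phi(t/\sqrt p)\to\phi_\infty(t)$ for every $t\ge0$, then $p^{k/2-1}\,(W_p/m_p-1)$ $\Gamma$-converges to the function equal to $F-\min_\cR F$ on $\cR$ and to $+\infty$ elsewhere. Here
\[
F(x')=\frac{\alpha}{\sqrt{2\pi}}\int_\R a(x')\,\phi_\infty\Big(\frac{|t|}{\sqrt\alpha\,a(x')}\Big)\,e^{-t^2/2}\,dt .
\]
\end{enumerate}
\end{lm}
\begin{proof}
Outside $\cR$ both statements follow from \eqref{Wbounds}. The function $W_p$ is convex and even in $(y,z)$, thus
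\begin{equation}
\label{axis}
W_p(x',y,z)\ge W_p(x',0,0)\ge\sigma_p .
\end{equation}
Let $x=(x',0,0)$ with $|x'|\le3/2$. The difference $W_p(x)-\sigma_p$ is the integral of $K(x,\cdot)$ over $S\setminus\Omega$. We write the integration variable as $x+(\zeta,z)$, with $\zeta=(\zeta',y)$, and split this set in three parts.

The part where $|x'+\zeta'|\ge2$ gives a nonnegative contribution. This is exponentially small if $x'$ is fixed with $|x'|<1$.

In the rest of $S\setminus\Omega$ we have $|z|\ge1-h$. By \eqref{hbound}, this implies $|\zeta|^2+z^2\ge1+|\zeta|^2/2$. Hence the points with $|\zeta|>\varrho_p$ contribute less than any power of $1/p$.

Finally, for $|\zeta|\le\varrho_p$ we have $p\,h\le p\,\varrho_p^k\to0$ and $p\,|\zeta|^4\to0$. The kernel then equals $(1+o(1))\,e^{-\alpha p|\zeta|^2/2}$, uniformly. By \eqref{slab}, the contribution of this part, divided by $\sigma_p$, is
\begin{equation}
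\label{mainpart}
\big(1+o(1)\big)\,\alpha p\,\Big(\frac{\alpha p}{2\pi}\Big)^{\frac{N-1}2}\int_{|\zeta|\le\varrho_p}h(x'+\zeta',y)\,e^{-\alpha p|\zeta|^2/2}\,d\zeta .
\end{equation}

This quantity is at most $C\,p\,\phi(\varrho_p)$. Since $m_p\ge\sigma_p$, in case (i) we get $V_p(x',0,0)\to0$ for $|x'|<1$. This proves (i), by lower semicontinuity of ridge potentials.

In case (ii), the convex functions $p^{k/2}\phi(\cdot/\sqrt p)$ converge locally uniformly and are bounded by $t^k$. By dominated convergence, $p^{k/2-1}$ times \eqref{mainpart}, evaluated at any points $x'_p\to x'$, tends to $F(x')$. By \eqref{axis} and the continuity of $F$, the functions $p^{k/2-1}(W_p/\sigma_p-1)$ then $\Gamma$-converge to $F$ on $\cR$. Consequently $p^{k/2-1}(m_p/\sigma_p-1)\to\min_\cR F$, and (ii) follows by subtraction.
\end{proof}

\begin{teo}
\label{teo:no}
Let $N\ge3$, $k>2$ and $\Omega=\Omega_\phi$ with $\phi(t)=t^k$. Then $u_p$ converges uniformly as $p$ goes to $\infty$, and its limit is:
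\begin{enumerate}
\item the maximal solution $U_\cR$, if $\alpha>2/k$;
\item the function $U_{\{0\}}$, if $\alpha<2/k$;
\item a function which is not of the form \eqref{UZ}, if $\alpha=2/k$.
\end{enumerate}
\end{teo}
\begin{proof}
Lemma \ref{lm:laplace} (ii) applies with $F=c\,a^{1-k}$, whose only minimum point is the origin. Observe that
\begin{equation}
\label{scales}
V_p=\frac{p^{\frac1\alpha-\frac k2}}{\Gamma(1/\alpha)}\cdot p^{\frac k2-1}\Big(\frac{W_p}{m_p}-1\Big).
\end{equation}
If $\alpha>2/k$, every ridge potential vanishes on $\cR$. If $\alpha<2/k$, every ridge potential is infinite away from the origin, and hence vanishes at the origin. If $\alpha=2/k$, the only ridge potential is $V=(F-F(0))/\Gamma(1/\alpha)$ on $\cR$. In each case Theorem \ref{teo:main} gives convergence to $u_V$, and (1) and (2) follow.

In the third case the maximum set of $u_V$ is $\{0\}$, so we only have to exclude $u_V=U_{\{0\}}$. For $x\in\cR$ close to the origin we have $V(x)\le C\,|x|^2$. Thus for small $x\in\cR\setminus\{0\}$,
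\[
u_V(x)\ge T(x,0)\ge1-C\,|x|^2>\frac1{1+|x|^\alpha}=U_{\{0\}}(x).\qedhere
\]
\end{proof}

The set \eqref{quartic} is the case $k=4$. By letting the order of contact oscillate, we can destroy convergence altogether.

\begin{teo}
\label{teo:osc}
For every $N\ge3$ and $\alpha\in(0,1)$ there is an open bounded convex set $\Omega\subset\R^N$ such that $u_p\to U_\cR$ along one sequence $p\to\infty$, while $u_p\to U_{\{0\}}\ne U_\cR$ along another one.
\end{teo}
\begin{proof}
Fix $2<k<2/\alpha$. Let $t_1=1/2$ and $t_{j+1}=e^{-1/t_j}$, and take $\Omega=\Omega_\phi$ with
\[
\phi(t)=\sup_{j\ge1}\ t_j^{k-1}\,(t-t_j)_+ .
\]
This function is convex, and $0<\phi(t)\le t^k$ for $t>0$.

Along $p=t_j^{-4}$ we have $\varrho_p<t_j$ for large $j$. Therefore $\phi(\varrho_p)\le t_{j+1}^{k-1}\le e^{-p^{1/4}}$. By Lemma \ref{lm:laplace} (i) and Theorem \ref{teo:main}, the limit is $U_\cR$.

Along $p=t_j^{-2}$ we have $p^{k/2}\phi(t/\sqrt p)\to(t-1)_+$. Lemma \ref{lm:laplace} (ii) applies with
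\[
F(x')=\frac\alpha{\sqrt{2\pi}}\int_\R\Big(\frac{|t|}{\sqrt\alpha}-a(x')\Big)_+e^{-t^2/2}\,dt ,
\]
whose only minimum point is the origin. By \eqref{scales}, along this sequence the ridge potential is infinite away from the origin. The limit is then $U_{\{0\}}$.
\end{proof}

\appendix

\section{Pointwise inequalities}

The first inequality is a variant of the computation behind formula \eqref{UZ} in \cite{LL}.

\begin{lm}
\label{lm:cone}
For every $\xi,z\in\Omega$ and $y\in\R^N$ we have
\[
|U_{\xi,p}(y)-U_{\xi,p}(z)|\le\frac{U_{\xi,p}(z)}{\delta(z)^s}\,\omega_z(|y-z|).
\]
\end{lm}
\begin{proof}
Let $A=\delta(z)^s$ and $B=(|z-\xi|+1/p)^s$, and let $A'$ and $B'$ be the same quantities at $y$. By subadditivity of $t\mapsto t^s$, both $|A-A'|$ and $|B-B'|$ are at most $|y-z|^s$. We also have
\[
|A-A'|\le\delta(z)^{s-1}\,|y-z|\qquad\mbox{ and }\qquad|B-B'|\le p^{1-s}\,|y-z|,
\]
where the first bound follows from $|t^s-1|\le|t-1|$. Since $\delta(z)\le1$, both differences are at most $\omega_z(|y-z|)$. Therefore
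\[
\left|\frac{A'}{A'+B'}-\frac A{A+B}\right|=\frac{|A'\,(B-B')+B'\,(A'-A)|}{(A+B)\,(A'+B')}\le\frac{\omega_z(|y-z|)}{A+B}.\qedhere
\]
\end{proof}

The second one is the discrete Picone inequality, see \cite{BF}.

\begin{lm}
\label{lm:picone}
For $a,b>0$ and $c,d\ge0$ we have
\[
J(a-b)\,\Big(\frac{c^p}{a^{p-1}}-\frac{d^p}{b^{p-1}}\Big)\le|c-d|^p .
\]
\end{lm}
\begin{proof}
We may assume that $a>b$. The function $(x,t)\mapsto|x|^p/t^{p-1}$ is convex and positively $1$-homogeneous for $t>0$, hence subadditive. Thus
\[
\frac{c^p}{a^{p-1}}\le\frac{|c-d|^p}{(a-b)^{p-1}}+\frac{d^p}{b^{p-1}},
\]
and it remains to multiply by $(a-b)^{p-1}$.
\end{proof}

\end{document}
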